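\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\title{Perfect Cake Cutting with Subpolynomial Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A division of a cake among $n$ players is $\epsilon$-perfect if every player values every piece at $1/n$, up to $\epsilon$. Br\^anzei and Nisan proposed finding such a division, for $n\ge3$ and any bounded number of cuts, as their first candidate for a cake cutting problem of high communication complexity. We show that this problem has no lower bound of the form $\epsilon^{-\Omega(1)}$. For every fixed $n$, a deterministic protocol finds an $\epsilon$-perfect division with $2^{\tilde O(\log^{2/3}\epsilon^{-1})}=\epsilon^{-o(1)}$ bits of communication and a number of cuts that does not depend on $\epsilon$. The same bound holds for Robertson-Webb queries, with no assumption on the densities. Whether poly-logarithmic communication suffices remains open.
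\end{abstract}

\section{Introduction}

A very strong guarantee that one can ask of the division of a common resource is that all the participants regard all the shares as equal. In the cake cutting model \cite{Ste48,RW98}, where each of $n$ players holds a private probability measure on the unit interval, such a division is called perfect. It is at once proportional, envy-free and equitable, whoever receives whichever piece. Perfect divisions always exist, and by a topological theorem of Alon \cite{Alo87} they need no more than $n(n-1)$ cuts. The theorem does not say how much the players must reveal in order to find one.

Br\^anzei and Nisan \cite{BN19} studied this question in terms of communication. They fix $n$, allow an error $\epsilon$, and require the number of cuts to be bounded independently of $\epsilon$. They sort fair division problems into ``easy'' and ``medium'' ones, which take $polylog(\epsilon^{-1})$ bits, and ``hard'' ones, for which their upper bound is $O(\epsilon^{-1}\log\epsilon^{-1})$. Perfect division between two players is medium. They name two candidates for a lower bound: perfect division among $n\ge3$ players with any bounded number of cuts, and connected envy-free division among $n\ge4$ players.

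The second candidate is by now much better understood. Poly-logarithmically many queries suffice for four players \cite{HR23}. Mackenzie and Suzuki \cite{MS26} show that they also suffice for five (see also \cite{FHLT26}), and that seven players need $\Omega(\epsilon^{-1/3})$ queries.

Less is known about the first candidate. The hardness results for the closely related consensus halving problem \cite{FG19,FHSZ20} have a growing number of players and tolerate relatively few extra cuts, while those for a constant number of players \cite{DFH22} use valuations that are not additive. On the positive side, the closest work to ours is that of Alon and Graur \cite{AG21}. Their algorithm keeps a few undecided intervals, subdivides them, and uses linear algebra to assign all but a few of the parts. It needs only poly-logarithmically many queries, but every stage leaves new cuts behind, for a total of $O(\log\epsilon^{-1})$ cuts. With a budget of $C$ cuts, such a scheme can afford $O(C)$ stages, each of which must then gain a factor $\epsilon^{-\Omega(1/C)}$ in precision. It is thus natural to expect the complexity to be a power of $\epsilon^{-1}$ for every fixed $C$. We show that it is not.

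\subsection{Our Results}

Our main result applies to any number of players and any number of pieces.

\begin{theorem}\label{thm:main}
For all $n,k\ge2$ there is a constant $C=C(n,k)$ with the following property. For every sufficiently small $\epsilon>0$, a deterministic protocol among $n$ players with valuations $v_1\ldots v_n$ of bounded density uses
\[
2^{O\left((\log\epsilon^{-1})^{2/3}(\log\log\epsilon^{-1})^{1/3}\right)}
\]
bits of communication and outputs a partition $A_1\ldots A_k$ of the cake with at most $C$ cuts, such that $|v_i(A_j)-1/k|\le\epsilon$ for all $i,j$.
\end{theorem}

The case $k=n$ is $\epsilon$-perfect allocation, and the case $k=2$ is consensus halving. The protocol only asks for values of prefixes of the cake, so it carries over to the Robertson-Webb (RW) query model.

\begin{theorem}\label{thm:rw}
The same bounds on cuts and cost hold for deterministic protocols in the RW model, where the cost is the number of queries, for arbitrary atom-less valuations.
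\end{theorem}

To our knowledge, no bound of $\epsilon^{-o(1)}$ was known for any constant number of cuts, even for three players and randomized protocols. The theorems exclude a polynomial lower bound for the first candidate of \cite{BN19}, even one whose exponent depends on the number of cuts. In the RW model they also separate the two candidates: by \cite{MS26}, for $n\ge7$ the second one needs polynomially many queries.

We do not prove that the problem is medium, so a super-poly-logarithmic lower bound is still possible. The constant $C$ is very large, and we prove nothing about the minimum number of cuts. As usual in both models, local computation is free.

\medskip

The proof reduces the problem to a geometric one, the \emph{sum problem}: choose one point on each of a constant number of curves in $\R^n$, so that the points add up to a given target. We think of each point as a knife. Since we cannot pay for new knives at every scale, the same knives must be moved again and again, by smaller and smaller amounts. There are two obstacles. Near their current positions the knives may be unable to change the sum in some directions. Moreover, a part of a curve that looks small from its endpoints may conceal a large excursion. We use three ideas.

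\vspace{0.1in}\noindent{\bf Two teams.}
By induction on the dimension, a team of knives can correct the sum in all directions but one. Two teams take turns. Each leaves its error in a direction that the other team has announced it can handle.

\vspace{0.1in}\noindent{\bf Frames.}
A team looks for a convex body, possibly very thin, in which it can move robustly in every direction. When a concealed excursion is discovered, the search backtracks and confines one knife to that excursion. This brings the knife deeper into a fixed hierarchy of grids, which limits the number of backtracks.

\vspace{0.1in}\noindent{\bf Routes.}
The knives must not wander far while the search goes on. We cannot afford to find the first point at which a curve leaves a given ball. We show that it suffices to watch for exits on a few pieces of the curve, and that these pieces change only rarely.

\medskip

Some of the tools are classical. Rounding by linear algebra is used as in \cite{BF81,AG21}, and our volume-doubling arguments are of the kind used for barycentric spanners \cite{AK08}. Lemma \ref{lem:brouwer} is a quantitative relative of results showing that sums of continua or of thick fractal sets have interior points \cite{BJJ19,FW20}.

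\section{Model and Preliminaries}

The cake is $[0,1]$, and the valuation $v_i$ of player $i$ is an atom-less probability measure on it. A piece is a finite union of intervals. A partition has $C$ cuts if $C$ points suffice to demarcate its pieces. The numbers $n$ and $k$ are fixed, and logarithms are binary.

\subsection{Communication and Queries}

In the communication model of \cite{BN19}, each player knows only its own valuation, and $v_i([a,b])\le D(b-a)$ for a fixed constant $D$. The cost of a protocol is the number of bits exchanged in the worst case, and the transcript must determine the output.

In the RW model \cite{RW98} there is no density bound. The query $Cut_i(\alpha)$ returns a point $x$ with $v_i([0,x])=\alpha$, and $Eval_i(x)$ returns $v_i([0,x])$ for a previously returned point $x$.

\subsection{Convex Bodies}

Let $V$ be a real vector space of dimension $n$. A \emph{body} is a compact convex set $Q=-Q$ in $V$ with nonempty interior, and $\|\cdot\|_Q$ is the norm with unit ball $Q$. A linear functional $\phi$ is \emph{$Q$-unit} if $\max_Q\phi=1$. Sums of sets are Minkowski sums. We use the cancellation law: if $X,Y$ are compact convex sets and $X+Q\subseteq Y+Q$, then $X\subseteq Y$. The following facts are standard.

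\begin{lemma}\label{lem:convex}
Let $Q$ be a body and $n\ge1$.
\begin{enumerate}[(a)]
\item $Q$ can be partitioned into at most $(1+4/\delta)^n$ sets of $Q$-diameter at most $\delta$.
\item For any vectors $d_j$ there is a $Q$-unit $\phi$ with $\sum_j|\phi(d_j)|\ge\frac1n\sum_j\|d_j\|_Q$.
\item A body $Q'\supseteq Q$ with $Q'\not\subseteq2Q$ has $\vol Q'\ge(1+4^{-n})\vol Q$. If $\phi$ is $Q$-unit, then $\vol(Q\cap\{|\phi|\le\frac12\})\le(1-5^{-n})\vol Q$.
\item Every point in a sum of segments of $Q$-length at most $\ell$ is within $Q$-distance $n\ell$ of a sum of endpoints, one from each segment.
\item Let $d_1\ldots d_n\in Q$, and let $\phi_1\ldots\phi_n$ be $Q$-unit with $|\phi_i(d_i)|\ge t>0$ and $\phi_i(d_j)=0$ for $j<i$. Then $Q\subseteq(1+1/t)^n\sum_i[-d_i,d_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use a maximal $\delta/2$-separated subset, whose size is bounded by comparing volumes.

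(b) By Auerbach's lemma there is a basis of vectors of norm one whose coordinate functionals $\phi_i$ are $Q$-unit. Then $\|d\|_Q\le\sum_i|\phi_i(d)|$, so one of the $\phi_i$ works.

(c) Take $v\in Q'$ and a $Q$-unit $\psi$ with $\psi(v)>2$. The set $\frac34v+\frac14Q$ lies in $Q'\setminus Q$. For the second claim take $p\in Q$ with $\phi(p)=1$. The subset $\frac45p+\frac15Q$ of $Q$ has $\phi\ge\frac35$.

(d) The coefficient vectors that represent the point form a section of a unit cube by $n$ equations. A vertex of this section has at most $n$ fractional coordinates, which we round.

(e) The $d_i$ form a basis. If $\sum\lambda_id_i\in Q$ then $t|\lambda_i|\le1+\sum_{j>i}|\lambda_j|$, and hence $1+\sum_i|\lambda_i|\le(1+1/t)^n$.
\end{proof}

\section{The Sum Problem}

From now on $M\ge2$ and $S\ge1$ are integers, $\rho\in(0,1]$ is a precision, and $L=\log(4/\rho)\ge2$. Hidden constants never depend on $M$, $S$ or $\rho$.

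For $0\le s\le S$, the \emph{cells} of level $s$ are the intervals $[i/M^s,(i+1)/M^s]$. A \emph{curve} is a continuous map $\gamma:[0,1]\to V$ that is affine on each cell of level $S$. Each \emph{knife} has its own curve $\gamma$, and its \emph{value} at position $x$ is $\gamma(x)$. A \emph{query} returns one such value.

A \emph{window} of a knife is an interval $W=[l,r]$ with $l<r$. Its \emph{chord} is $d(W)=\gamma(r)-\gamma(l)$, and its \emph{segment} is $[\gamma(l),\gamma(r)]\subseteq V$. To account for small errors we sometimes invent a \emph{dummy} knife with a chosen chord $v$. It has the curve $\gamma(x)=(x-\frac12)v$ and the window $[0,1]$.

\begin{definition}
Let $Q$ be a body and $y\in V$. A \emph{$(\sigma,N)$-frame for $(Q,y)$} is a set of at most $N$ knives, each with a window whose chord lies in $Q$, such that the sum of their segments contains $y+\sigma NQ$. Its \emph{center} is the sum of the midpoints of the segments. A \emph{spike} is a point $x$ in one of the windows $[l,r]$ with $\|\gamma(x)-\gamma(l)\|_Q>2$.

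In the \emph{sum problem} we are given such a frame and the values at the endpoints of its windows. We must either find a spike, or place each knife in its window so that the values add up to approximately $y$.
\end{definition}

Our main technical result is the following. It is proved in Section \ref{sec:sum}.

\begin{theorem}\label{thm:sum}
For all $n\ge0$ and $\sigma\in(0,1]$ there are constants $N_0,c$ with the following property. Given a $(\sigma,N)$-frame for $(Q,y)$ in dimension $n$ with $N\ge N_0$, a deterministic algorithm with at most $M\cdot L^{cS^2}$ queries finds either a spike or positions $x_j$ in the windows with $\|y-\sum_j\gamma_j(x_j)\|_Q\le c\rho$.
\end{theorem}

We first record how frames can be reduced and built. Let $n\ge1$ and $\tau(t)=1/(4n(1+1/t)^n)$.

\begin{lemma}\label{lem:frames}
\begin{enumerate}[(a)]
\item Suppose that the segments of some windows with chords in $Q$ have a sum containing $y+sQ$, where $s\ge1$. If we delete a window and subtract from $y$ any point of its segment, the same holds with $s-1$.
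\item In a $(\sigma,N)$-frame, every $Q$-unit $\phi$ has $|\phi(d(W))|\ge\sigma$ for at least $\sigma N$ windows $W$.
\item Let $N$ be a multiple of $n$. Suppose that $N$ times in succession we may name any $Q$-unit $\phi$ and obtain a new knife with a window whose chord $d\in Q$ has $|\phi(d)|\ge t$. Then we can obtain a $(2\tau(t),N)$-frame for $Q$ and its own center.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A segment lies in $p+Q$ for each of its points $p$, so cancellation applies.

(b) The width of the sum of the segments in direction $\phi$ is $\sum|\phi(d(W))|\ge2\sigma N$. The terms below $\sigma$ contribute at most $\sigma N$, and each other term is at most $1$.

(c) Choose the knives in blocks of $n$, each time naming a functional that vanishes on the earlier chords of the block. By Lemma \ref{lem:convex}(e), each block has $\sum[-d/2,d/2]\supseteq2n\tau(t)Q$.
\end{proof}

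Next we show that a large frame without spikes has an exact solution. We will apply this only to curves that are completely known.

\begin{lemma}\label{lem:brouwer}
If $N$ is large enough in terms of $n$ and $\sigma$, then in every $(\sigma,N)$-frame for $(Q,y)$ without spikes the knives can be placed in their windows so that their values add up to $y$.
\end{lemma}
\begin{proof}
Split the windows into $J\le(1+16/\sigma)^n$ classes, such that chords in one class are within $Q$-distance $\sigma/4$. Let class $i$ have $N_i$ windows, in some order, and let $a_i$ be one of its chords. For $t$ in the box $\Omega=\prod_i[0,N_i]$, place the first $\lfloor t_i\rfloor$ knives of class $i$ at their right endpoints, the next one a fraction $t_i-\lfloor t_i\rfloor$ of the way through its window, and the rest at their left endpoints. The sum $F(t)$ of the values is continuous. At most one knife per class is not at an endpoint, and there are no spikes. Hence the affine map $A(t)=F(0)+\sum_it_ia_i$ satisfies
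\[
\|F(t)-A(t)\|_Q\le\sigma N/4+3J .
\]
The sum of the segments lies in $A(\Omega)+\frac14\sigma NQ$, so the polytope $A(\Omega)$ contains $X=y+\frac34\sigma NQ$. Triangulate this polytope, choose preimages of the vertices, and extend affinely. This gives a continuous $g:X\to\Omega$ with $A(g(u))=u$. If $N\ge6J/\sigma$, then $u\mapsto y+u-F(g(u))$ maps $X$ into itself. By Brouwer's theorem it has a fixed point, and there $F(g(u))=y$.
\end{proof}

\section{Perfect Cake Cutting}

We now derive the main theorems from Theorem \ref{thm:sum}. For a union $A$ of non-overlapping intervals, let $\gamma(A)$ denote the sum of their chords.

\begin{lemma}\label{lem:fraction}
Fix $n\ge1$ and $\alpha\in(0,\frac12]$. Given a curve $\gamma:[0,1]\to[0,1]^n$ with nondecreasing coordinates, $M\cdot L^{O(S^2)}$ queries suffice to find a union $A$ of $O(1)$ intervals with $\|\gamma(A)-\alpha\gamma([0,1])\|_\infty=O(\rho)$.
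\end{lemma}
\begin{proof}
For an integer $h$ put $H=5nh$, $G=8n4^nH$, $N=G+H+nh$ and $\sigma=\alpha h/N$. Since $\sigma$ does not depend on $h$, we can fix $h$ so that $N\ge N_0(n,\sigma)$. Let $y=\alpha\gamma([0,1])$. With a partition of $[0,1]$ into windows we associate the body
\[
Z=[-\rho,\rho]^n+\sum_W[-d(W),d(W)]\subseteq[-2,2]^n .
\]
Refining the partition can only enlarge this body. We work in phases, each of which starts from a partition into $G$ windows. The first partition is arbitrary.

\emph{One phase.} Let $Z$ be the body at the start of the phase, and fix $Q=Z/h$. Repeat the following until $H$ splits have been made.
\begin{itemize}
\item If some window $[l,r]$ has its chord outside $Q$, split it at a point $x$ with $\|\gamma(x)-\gamma(l)\|_Q=\frac12$. Binary search followed by linear interpolation finds $x$ with $O(S\log M)$ queries.
\item Otherwise give each window $[l,r]$ a knife with the curve $\gamma(x)-\gamma(l)$. Add $h$ dummies with chord $\rho u/h$ for each standard basis vector $u$. The sum of the segments contains $y+\alpha Z=y+\sigma NQ$, so Theorem \ref{thm:sum} applies. If it returns positions, let $A$ consist of the parts of the windows to the left of their knives, and stop. The dummies contribute only $O(\rho)$, so $A$ is as required. If it returns a spike, split the window at the spike.
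\end{itemize}

\emph{Progress.} Each split replaces one window by two whose chords have $Q$-norm at least $\frac12$. So at the end of the phase at least $H$ chords have $Z$-norm at least $1/(2h)$. By Lemma \ref{lem:convex}(b), some $Z$-unit functional reaches $H/(2hn)>2$ on the new body. By Lemma \ref{lem:convex}(c), the volume has grown by a factor of at least $1+4^{-n}$.

We return to $G$ windows by merging adjacent windows $H$ times. The body is a zonotope, so its volume is $2^n$ times the sum of the absolute determinants of all $n$-sets of generators. The share of a generator is the fraction of this sum that involves it, and the shares add up to $n$. Among $G/2$ disjoint adjacent pairs of windows, one pair has total share at most $2n/G$. Merging it loses at most this fraction of the volume. All the merges together lose at most a fraction $2nH/G=4^{-n}/4$.

Thus each completed phase multiplies the volume by at least $1+4^{-n}/2$. The volume stays between $(2\rho)^n$ and $4^n$, so there are $O(L)$ phases.
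\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rw}]
Let $1/\rho$ be an integer. We divide the cake at points $0=p_0\le\cdots\le p_m=1$ into $m=O(1/\rho)$ slices, each worth at most $\rho$ to every player. Let $w(t)$ be the vector of the values $v_i([0,p_t])$, rounded down to multiples of $\rho$.

In the communication model take $p_t=t/m$ with $m=\lceil D/\rho\rceil$. Announcing $w(t)$ costs $O(L)$ bits. In the RW model let $p_1\ldots p_{m-1}$ be the marks $Cut_i(s\rho)$, for all $i$ and all integers $0<s<1/\rho$, in sorted order with ties broken by player. We ask for a mark only when it is first needed, as in \cite{HR23}. The rank of a mark is found by $n$ binary searches, so a further binary search through each player's marks finds $p_t$, and then $w(t)$, with $O(L^2)$ queries.

Give slice $t$ the weight vector $w(t)-w(t-1)\in[0,2\rho]^n$. For $j=k,k-1,\ldots,2$ we construct $A_j$ as follows. Concatenate the unassigned slices, and pad with empty slices to a total of $M^S\ge m$. Let $\gamma$ be the curve that interpolates their prefix weights. The unassigned slices form $O(1)$ runs, so a query to $\gamma$ needs $O(1)$ values of $w$. Apply Lemma \ref{lem:fraction} with $\alpha=1/j$, round the endpoints to slice boundaries, and let $A_j$ be the result. Finally, $A_1$ is what remains.

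The number of cuts depends only on $n$ and $k$. By induction, the unassigned weight before step $j$ is $j/k\pm O(\rho)$ in every coordinate, so each $A_j$ has weight $1/k\pm O(\rho)$. Since it consists of $O(1)$ runs, its value to every player is also $1/k\pm O(\rho)$. A suitable $\rho=\Theta(\epsilon)$ gives the required precision.

Take $S=\lceil(L/\log L)^{1/3}\rceil$ and $M=\lceil m^{1/S}\rceil$. The logarithm of the cost is $O(L/S+S^2\log L)=O(L^{2/3}\log^{1/3}L)$.
\end{proof}

\section{Searching for a Frame}\label{sec:search}

The \emph{depth} of a window $W$ is the largest $s\le S$ such that $W$ lies in a cell of level $s$. A window of depth $S$ is \emph{flat}, and the curve is affine on it. The \emph{table} of $W$ consists of its endpoints and, if its depth $s$ is less than $S$, the multiples of $M^{-(s+1)}$ in $W$. Reading the values on a table takes at most $M+1$ queries. Consecutive table points bound the \emph{pieces} of $W$. Unless $W$ is flat, its pieces are strictly deeper than $W$. We write
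\[
\Delta(W)=\{\gamma(p)-\gamma(q):p,q\text{ in the table of }W\}.
\]

In this section $B$ is a body, and $P$ and $N$ are constants with $N$ a multiple of $n$. We put $K=N+1$ and $\sigma_1=\tau(1/8)$. There are at most $P$ knives. Each has a \emph{menu}, which is a finite, possibly empty, set of windows $W$ with $\Delta(W)\subseteq2B$.

\begin{definition}
A \emph{proposal} consists of the following.
\begin{enumerate}[(i)]
\item A body $Q$ with $\rho B\subseteq Q\subseteq2B$.
\item A $(2\sigma_1,N)$-frame for $Q$ and its own center. Each of its knives is either a dummy with chord in $\rho B$, or a given knife whose window lies inside a window of its menu.
\item Unless $Q\subseteq8\rho B$, one more of the given knives, called the \emph{spare}. It comes with a window that lies inside a window of its menu and whose chord has $Q$-norm at least $1/8$.
\item A set of at most $34^nK$ \emph{busy} knives, including the given knives used in (ii) and (iii), such that every other knife has $\Delta(W)\subseteq Q$ for all windows $W$ of its menu.
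\end{enumerate}
\end{definition}

Note that the bound on the number of busy knives does not depend on $P$. We cannot verify that a frame has no spikes, so we let the search be corrected whenever one turns up.

\begin{lemma}\label{lem:search}
There is a procedure that outputs a proposal and, whenever it is handed a spike of the current frame, outputs a new proposal. It reads only tables of windows that lie inside windows of the menus. As long as all these windows satisfy $\Delta(W)\subseteq2B$, it can be handed at most $L^{O(S)}$ spikes, and it reads $L^{O(S)}$ tables in total besides those of the menus.
\end{lemma}
\begin{proof}
The procedure maintains a body $Q$, initially $2B$, and a current menu for each knife, all of whose windows satisfy $\Delta(W)\subseteq Q$. The \emph{$\phi$-width} of $W$ is $\max_{\Delta(W)}\phi$. A knife \emph{supports} $\phi$ if its current menu has a window of $\phi$-width at least $1/8$. A $Q$-unit functional $\phi$ is \emph{weak} if fewer than $K$ knives support it and $\phi<1/8$ on $\rho B$.

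\medskip\emph{Rounds.} While there is a weak $\phi$, we run a round with it. As long as some current menu has a window $W$ of $\phi$-width more than $1/2$, we \emph{trim} $W$ to a window $W'$ by the first rule that applies.
\begin{enumerate}
\item If $W$ is flat, $W'$ is its initial part with $|\phi(d(W'))|=1/2$.
\item If a piece of $W$ has a chord $d$ with $|\phi(d)|\ge1/4$, then $W'$ is this piece, and we read its table.
\item Otherwise $W'$ is the shortest initial run of pieces on whose endpoints $\phi\circ\gamma$ varies by at least $1/4$. The run has at least two pieces. So $W'$ has the same depth as $W$, its table is part of the table of $W$, and its $\phi$-width is at most $1/2$.
\end{enumerate}
If $\Delta(W')\subseteq Q$, we replace the menu of this knife by $\{W'\}$. This adds no supporter, so $\phi$ stays weak. Otherwise, which is possible only under rule 2, we backtrack with $W'$ as described below. When all $\phi$-widths are at most $1/2$, we \emph{shrink} $Q$ to $Q\cap\{|\phi|\le1/2\}$, and the round ends.

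\medskip\emph{Backtracking.} The \emph{history} is the sequence of replacements and shrinks that led to the current state. A backtrack is given a window $W'$ with $\Delta(W')\not\subseteq Q$, which lies inside a window of a current menu and is strictly deeper than it. Since $\Delta(W')\subseteq2B$, the history has a first shrink after which the body no longer contains $\Delta(W')$. We return to the moment just before that shrink and erase the rest of the history. There we replace the menu of the knife by $\{W'\}$, and resume by looking for a weak functional.

The window $W'$ has width more than $1/2$ for the functional of that shrink. So trims and backtracks share the following property.
\begin{quote}
$(*)$ At each replacement in the history, the new window has $\phi$-width at least $1/4$ for a functional $\phi$ that is weak just before the replacement.
\end{quote}

\emph{The proposal.} Suppose that no functional is weak. A shrink never cuts into $\rho B$, which gives (i). Every supporter of $\phi$ offers a window between two table points whose chord $d\in Q$ has $|\phi(d)|\ge1/8$. If $Q\not\subseteq8\rho B$, then some $Q$-unit $\phi$ is below $1/8$ on $\rho B$. It has $K$ supporters, and we make one of them the spare. Next, every $Q$-unit $\phi$ either has $K=N+1$ supporters or reaches $1/8$ on a vector of $\rho B$, which can serve as the chord of a dummy. So Lemma \ref{lem:frames}(c) gives (ii).

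For (iv), we show that at most $33^nK$ knives have their menus replaced in the history. For such a knife $j$, let $\phi_j$ be the functional that $(*)$ provides for its last replacement. Let $d_j$ be a difference of table values of its final window with $\phi_j(d_j)\ge1/4$. Then $d_j\in Q$, and $|\phi_j|\le1$ on $Q$ because the bodies of the history are nested. By Lemma \ref{lem:convex}(a), the $d_j$ fall into at most $33^n$ classes of $Q$-diameter at most $1/8$. In a class, let $j$ be the knife whose last replacement comes latest. Every other knife $i$ of the class already had its final window at that moment, and $\phi_j(d_i)\ge1/8$. So all of them supported the weak functional $\phi_j$, and the class has at most $K$ members. We call busy the knives with replaced menus and the at most $K$ knives of (ii) and (iii).

\medskip\emph{Spikes.} Let $x$ be a spike in a frame window $[l,r]$, where $l$ and $r$ are table points of a window $W$ of a current menu. Since $\Delta(W)\subseteq Q$, the window $W$ is not flat and $x$ is not in its table. Let $p$ be the table point just before $x$. Then $\|\gamma(x)-\gamma(p)\|_Q>1$, and $[p,x]$ is deeper than $W$. We read its table and backtrack with it.

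\medskip\emph{Counting.} By Lemma \ref{lem:convex}(c) and (i), a history has at most $T=O(L)$ shrinks. Define the rank of a knife to be $0$ if its menu has not been replaced, and one plus the depth of its window otherwise. Ranks do not decrease along a history. For $1\le t\le T$, let $R_t$ be the total rank at the $t$-th shrink, or the current total rank if the history has fewer shrinks. This is a nondecreasing sequence of integers between $0$ and $P(S+1)$.

Trims and shrinks decrease no entry of the sequence. A backtrack to the $t$-th shrink keeps $R_1\ldots R_{t-1}$ and strictly increases $R_t$, because the new rank of the knife exceeds every rank it had in the history. So each backtrack increases the sequence lexicographically. There are at most $(T+1)^{P(S+1)}=L^{O(S)}$ such nondecreasing sequences, which bounds the number of backtracks. Between two backtracks there are at most $T+1$ rounds. In one round a knife is trimmed again only after rule 2, hence at most $S+1$ times.
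\end{proof}

\section{The Query Complexity of the Sum Problem}\label{sec:sum}

We prove Theorem \ref{thm:sum} by induction on $n$. For $n=0$ any positions will do. Let $n\ge1$, and assume the theorem in dimension $n-1$ for all $\sigma$.

\subsection{All Directions but One}

The induction hypothesis is used only in the next lemma. The important point is that $\beta$ does not grow with $N$.

\begin{lemma}\label{lem:step}
For every $\sigma$ there is $\beta=\beta(\sigma)$ such that the following holds whenever $N$ is large enough in terms of $n$ and $\sigma$. Given a $(\sigma,N)$-frame for $(Q,y)$ and a vector $z\ne0$, with $M\cdot L^{O(S^2)}$ queries we can find either a spike or positions in the windows such that
\[
y-\sum_j\gamma_j(x_j)=w+e,\qquad w\in\R z,\quad\|w\|_Q\le\beta,\quad\|e\|_Q\le\beta\rho .
\]
\end{lemma}
\begin{proof}
Let $\sigma'=\tau(\sigma)$. Fix a multiple $N'$ of $n$ with $N'\ge N_0(n-1,\sigma')$ and $\sigma'N'\ge n$, and assume $\sigma N\ge N'$. By Lemma \ref{lem:frames}(b,c), some $N'$ of the windows form a $(2\sigma',N')$-frame for $Q$ and their center $o$. By Lemma \ref{lem:frames}(a), $y-o$ lies in the sum of the other segments. By Lemma \ref{lem:convex}(d), we can place the other knives at endpoints so that the remaining target $y'$ has $\|y'-o\|_Q\le n$.

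The chosen windows form a $(\sigma',N')$-frame for $(Q,y')$, and they remain one after projection to $V/\R z$. Apply the induction hypothesis to the projection. A spike of the projection is a spike of the original frame. If positions are returned, query them. Either one of them is a spike, or the residual vector has $Q$-norm at most $n+3N'$. Its projection has norm at most $c\rho$, where $c=c(n-1,\sigma')$. So it equals $w+e$ with $w\in\R z$ and $\|e\|_Q\le c\rho$, and we may take $\beta=n+3N'+c$.
\end{proof}

Now fix the parameter $\sigma$ of Theorem \ref{thm:sum}, and choose constants in the following order.
\begin{itemize}
\item $\beta=\max\{\beta(\sigma/2),\beta(\sigma_1)\}$ and $\kappa=4n\beta$.
\item $N_1$ is a multiple of $n$ with $\sigma_1N_1\ge\kappa+2n$, large enough for Lemmas \ref{lem:brouwer} and \ref{lem:step} with parameter $\sigma_1$. From now on Lemma \ref{lem:search} is used with frame size $N_1$.
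\item $P\ge4\cdot34^n(N_1+1)$ is so large that $\theta=\kappa/P<\frac12\min\{\sigma,\frac18\}$.
\item $N_0$ satisfies $\sigma N_0/2\ge2P+\kappa$ and is large enough for Lemma \ref{lem:step} with parameter $\sigma/2$.
\end{itemize}

\subsection{Routes}

Fix a body $B$ and a knife at a position $a$, its \emph{anchor}. The \emph{displacement} of a position $x$ is $\gamma(x)-\gamma(a)$, and $x$ is \emph{outside} if its displacement is not in $B$. We assume that the anchor lies in a given window, the \emph{territory} of the knife, whose chord has $B$-norm more than $2$. Then some endpoint $b$ of the territory is outside.

The \emph{route} of the knife is a list of consecutive pieces leading from $a$ toward $b$. It is built by calling $Extend(a,b)$ on the empty list.

\begin{quote}
$Extend(p,x)$, where $x$ is outside and $p$ is not: Read the table of the window between $p$ and $x$. Walking from $p$, let $x'$ be the first table point that is outside, and let $p'$ be the one before it. Append the pieces between $p$ and $p'$ to the route. If the piece between $p'$ and $x'$ is flat, append the part of it that is not outside (if it has positive length) and stop. Otherwise call $Extend(p',x')$.
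\end{quote}

The first call has \emph{generation} $1$, and each recursive call has the next generation. A piece appended in generation $g$ has depth at least $\min\{g,S\}$, and at most $S$ tables are read. No endpoint of a piece of the route is outside, and the displacement of the last endpoint has $B$-norm exactly $1$. Interior points of the pieces may well be outside.

We single out a few pieces as \emph{records}. Start with the body $H=\rho B$ and scan the non-flat pieces in order. If the chord $d$ of a piece is not in $2H$, the piece is a record, and $H$ becomes the convex hull of $H$ and $\pm d$. Since $H\subseteq2B$, Lemma \ref{lem:convex}(c) shows that there are $O(L)$ records. By construction:
\begin{quote}
$(**)$ If a body $Q$ contains $\rho B$ and the chords of all records, then the chord of every non-flat piece of the route lies in $2Q$.
\end{quote}
Each record is strictly deeper than the territory.

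If we discover an outside point $x$ in a record of generation $g$, we \emph{reroute}. We delete this record and all later pieces, and call $Extend(p,x)$ with generation $g+1$, where $p$ is the endpoint of the record nearer to the anchor.

\begin{lemma}\label{lem:reroute}
For a fixed body and anchor, a knife is rerouted at most $L^{O(S)}$ times.
\end{lemma}
\begin{proof}
Let $r_g$ be the number of records of generation $g$. Generations do not decrease along the route, and whether a piece is a record does not depend on later pieces. So rerouting in generation $g$ keeps $r_1\ldots r_{g-1}$ and decreases $r_g$. The vector $(r_1\ldots r_S)$, whose entries are $O(L)$, decreases lexicographically.
\end{proof}

\subsection{Plans}

A \emph{team} consists of $P$ knives with anchors and territories as above. A \emph{plan} for a team and a body $B$ is built in three steps.

\medskip\emph{The fine frame.} Build the routes, give each knife its records as a menu, and run the search of Lemma \ref{lem:search}. Whenever a table that is read for the search, including the table of a record, contains an outside point, reroute that knife and restart the search. This is possible because the point lies in a record. It also ensures that every table the search uses has $\Delta(W)\subseteq2B$. We obtain a body $Q$, a frame $\mathcal F$, a set of busy knives and, unless $Q\subseteq8\rho B$, a spare.

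\medskip\emph{The coarse frame.} For each knife that is not busy, consider the polygonal path through the displacements of the endpoints of its route pieces. These paths are completely known and lie in $B$. Repeating vertices if necessary, we regard them as curves for a grid with a single level. Run the search of Lemma \ref{lem:search} on these curves, with menus $\{[0,1]\}$, and hand it spikes until there are none. This takes no queries. We obtain a body $Q'$ and a frame $\mathcal F'$ without spikes, and we ignore the spare of this second search.

\medskip\emph{The free knives.} At least $P/2$ knives are busy in neither search, and we call them free. Let $u_j$ be the displacement of the end of the route of a free knife $j$. Then $\|u_j\|_B=1$ and $u_j\in Q'$. By Lemma \ref{lem:convex}(b) we can choose signs such that
\begin{equation}\label{eq:z}
z=\tfrac12\sum_{j\text{ free}}\pm u_j\qquad\text{satisfies}\qquad\|z\|_B\ge\frac{P}{4n}.
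\end{equation}

We measure the values of all team knives by their displacements. The \emph{offset} $o$ of the plan is the sum of the centers of $\mathcal F$ and $\mathcal F'$, the vector $\frac12\sum_{j\text{ free}}u_j$, and the displacement of the left endpoint of the spare's window, if there is a spare. Each team knife contributes a vector of $B$ and each dummy contributes $0$. Therefore
\begin{equation}\label{eq:o}
\|o\|_B\le P .
\end{equation}

Given a spike of $\mathcal F$, we \emph{revise} the plan: we hand the spike to the first search, continue it under the same rerouting rule, and redo the other two steps. By Lemmas \ref{lem:search} and \ref{lem:reroute}, a plan can be revised at most $U=L^{O(S)}$ times, and it costs $M\cdot L^{O(S)}$ queries over all its revisions.

\begin{lemma}\label{lem:execute}
Consider a plan, a number $\lambda\in[-1,1]$, a vector $r$ with $\|r\|_Q\le\kappa$, and a vector $z'\ne0$. With $M\cdot L^{O(S^2)}$ queries we can find either a spike of $\mathcal F$ or positions in the territories whose displacements add up to
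\[
o+\lambda z+r-w-e,\qquad w\in\R z',\quad\|w\|_Q\le\beta,\quad\|e\|_B=O(\rho).
\]
The spare, if there is one, is placed in its window.
\end{lemma}
\begin{proof}
Place the spare at the left endpoint of its window. The other knives that are neither free nor in a frame stay at their anchors.

The vector $\frac12\sum u_j+\lambda z$ lies in $\sum[0,u_j]$. By Lemma \ref{lem:convex}(d), we can produce it up to an error of $Q'$-norm at most $n$, with each free knife at one end of its route.

Since $\sigma_1N_1\ge n$, the frame $\mathcal F'$ is a $(\sigma_1,N_1)$-frame for $Q'$ and any target within $Q'$-distance $n$ of its center. By Lemma \ref{lem:brouwer}, it cancels this error exactly, but on the polygonal paths. So each team knife of $\mathcal F'$ is assigned a point on the segment of one of its route pieces. If the piece is flat, the knife can really take this value. We move the other knives to endpoints of their pieces by Lemma \ref{lem:convex}(d). They were not busy in the first search, so $(**)$ applies to $Q$, and the new error has $Q$-norm at most $2n$.

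Since $\sigma_1N_1\ge\kappa+2n$, the frame $\mathcal F$ is a $(\sigma_1,N_1)$-frame for $Q$ and the target obtained from its center by adding $r$ and cancelling the new error. Apply Lemma \ref{lem:step} to it with the vector $z'$. Finally discard the dummies of both frames. They and the small error of Lemma \ref{lem:step} have total $B$-norm at most $(N_1+2\beta)\rho$.
\end{proof}

\subsection{Alternating Between Two Teams}

We can now complete the induction.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let a $(\sigma,N)$-frame for $(Q_0,y)$ be given, with $N\ge N_0$. By Lemma \ref{lem:frames}(b), we can choose $2P$ knives whose chords have $Q_0$-norm at least $\sigma$. Divide them into an odd team and an even team. Their windows are their initial territories, and they start at the left endpoints. The algorithm proceeds in the order
\[
\text{plan }1,\quad\text{move }0,\quad\text{plan }2,\quad\text{move }1,\quad\text{plan }3,\quad\text{move }2,\quad\ldots
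\]
\begin{itemize}
\item \emph{Plan $i$} is made for the team of the same parity as $i$, anchored at its current positions, and for the body $B_i=\theta Q_{i-1}$. It yields $Q_i$, $z_i$ and $o_i$. It is \emph{final} if $Q_i\subseteq8\rho B_i$. In that case plan $i+1$ is not made, and the algorithm ends with move $i$.
\item \emph{Move $0$} places the knives outside the teams, by Lemma \ref{lem:step} with the vector $z_1$. Their target is $y-o_1$ minus the initial values of the team knives. A spike found here is a spike of the input, so we output it and halt.
\item \emph{Move $i\ge1$} applies Lemma \ref{lem:execute} to plan $i$, with $r=-o_{i+1}$, $z'=z_{i+1}$, and the number $\lambda_i$ from (\ref{eq:inv}) below. The window of the spare then becomes its new territory. For a final plan we use $r=0$ and any $z'\neq0$.
\item If move $i\ge1$ finds a spike, we undo everything that came after plan $i$, revise plan $i$, and resume from move $i-1$.
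\end{itemize}

\emph{The steps are well defined.} Since $Q_i\subseteq2B_i$, we have $B_{i+1}\subseteq\frac18B_i$. The chord of every territory used in plan $i$ has $Q_j$-norm at least $\min\{\sigma,\frac18\}$ for some $j<i$. By the choice of $\theta$, its $B_i$-norm is more than $2$, as routes require. Since $\theta P=\kappa=4n\beta$, (\ref{eq:z}) and (\ref{eq:o}) give
\begin{equation}\label{eq:link}
\|o_{i+1}\|_{Q_i}\le\kappa\qquad\text{and}\qquad\|z_{i+1}\|_{Q_i}\ge\beta .
\end{equation}
The first inequality is what Lemma \ref{lem:execute} requires of $r$. Together with Lemma \ref{lem:frames}(a) and $\sigma N/2\ge2P+\kappa$, it also shows that the knives of move $0$ form a $(\sigma/2,N)$-frame for their target.

\medskip\emph{Correctness.} We claim that after move $i-1$,
\begin{equation}\label{eq:inv}
y-\sum_j\gamma_j(x_j)=o_i+\lambda_iz_i+(e_0+\cdots+e_{i-1})\qquad\text{with }|\lambda_i|\le1,
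\end{equation}
where $e_t$ is the small error of move $t$. Indeed, the term $w$ left by move $i-1$ is a multiple of $z_i$ of $Q_{i-1}$-norm at most $\beta$. By (\ref{eq:link}) it equals $\lambda_iz_i$ with $|\lambda_i|\le1$. This gives (\ref{eq:inv}) for $i=1$. Move $i$ subtracts $o_i+\lambda_iz_i-o_{i+1}-w-e_i$ from the residual, which gives (\ref{eq:inv}) for $i+1$.

If plan $i$ is final, the residual after move $i$ is $w+e_0+\cdots+e_i$, where $w\in\beta Q_i\subseteq8\beta\rho B_i$. We have $\|e_0\|_{Q_0}\le\beta\rho$, and for $t\ge1$ we have $\|e_t\|_{B_t}=O(\rho)$ and $B_t\subseteq8^{-t}Q_0$. So the residual has $Q_0$-norm $O(\rho)$. Territories only shrink, so every knife is in its input window.

\medskip\emph{Cost.} Every move for a plan that is not final confines its spare to a window inside a record, and so strictly increases the depth of one territory. The depths of the territories add up to at most $2PS$. Hence at most $I=2PS+2$ plans exist at any one time.

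Let $\nu_i\le U$ be the number of revisions of the current plan $i$, with $\nu_i=0$ if there is no such plan. A revision of plan $i$ keeps $\nu_1\ldots\nu_{i-1}$ and increases $\nu_i$. So there are at most $(U+1)^I=L^{O(S^2)}$ revisions in the whole execution. Between two revisions the algorithm makes $O(S)$ plans and moves. Each plan costs $M\cdot L^{O(S)}$ queries and each move costs $M\cdot L^{O(S^2)}$. The total is $M\cdot L^{O(S^2)}$, as required.
\end{proof}

\section{Discussion}

The next table shows how the deterministic upper bounds for $\epsilon$-perfect allocation depend on the number of cuts.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Number of players & Number of cuts & Communication\\ \hline\hline
$n=2$ & $2$ & $O(\log^2\epsilon^{-1})$ \cite{BN19}\\ \hline
$n\ge3$ & $n(n-1)$ & $O(\epsilon^{-1}\log\epsilon^{-1})$ \cite{BN19}\\
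$n\ge3$ & $C(n,n)$ & $2^{\tilde O(\log^{2/3}\epsilon^{-1})}$ (Theorem \ref{thm:main})\\
$n\ge3$ & $O(\log\epsilon^{-1})$ & $polylog(\epsilon^{-1})$ \cite{AG21}\\ \hline
\end{tabular}
\caption{Upper bounds for fixed $n$. The last row comes from simulating a query algorithm.}
\end{table}

Our bound balances the size $M$ of a table against the number $L^{O(S^2)}$ of backtracks. We see no reason to believe that the resulting exponent $2/3$ is optimal.

\begin{open}
Does some constant number of cuts allow an $\epsilon$-perfect allocation among three players with $polylog(\epsilon^{-1})$ bits of communication?
\end{open}

\begin{open}
What is the smallest number of cuts for which $\epsilon^{-o(1)}$ bits suffice? Is it polynomial in $n$?
\end{open}

\end{document}
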